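\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kn}[1]{\|#1\|_{\rm sm}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{A rigorous low energy bound on the Lyapunov exponents of oscillator chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Upper bounds are proved for the Lyapunov spectrum of periodic Fermi-Pasta-Ulam
chains with any single-well polynomial potential $V(r)=r^2/2+O(r^m)$. At small
energy density $\varepsilon$, and uniformly in the number of particles
$N\ge\varepsilon^{2-m}$, the Kolmogorov-Sinai entropy per particle is at most
$\varepsilon^{m-2}$ times a power of $\log(1/\varepsilon)$. The microcanonical
average of the maximal Lyapunov exponent is at most $\varepsilon^{m-2}$ times a
power of $\log N$. For $m=4,5,6$ these are the powers of $\varepsilon$ reported
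in numerical studies. No ergodic or stochastic hypothesis is made. It follows
that the estimate based on modulational instability exceeds the true entropy
of the quartic chain by a factor which diverges as $\varepsilon\to0$.
\end{abstract}

\section{INTRODUCTION}

The rate at which nearby orbits separate is the most common measure of chaos
in a system with many degrees of freedom. It is easy to define, but hard to
estimate from the equations of motion, because it involves an infinite time
limit. This is already so for the Fermi-Pasta-Ulam (FPU) chain close to the
harmonic limit, if the energy density $\varepsilon$ stays fixed as the number
$N$ of particles grows.

In this paper we prove that, for a single-well polynomial potential
$V(r)=r^2/2+O(r^m)$, small $\varepsilon$ and all $N\ge\varepsilon^{2-m}$,
\begin{equation}
\frac{S_{KS}}{N}\le C\varepsilon^{m-2}\Bigl(\log\frac1\varepsilon\Bigr)^b,
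\qquad
\overline{\lambda_1}\le C\varepsilon^{m-2}(\log N)^b .
\label{intro}
\end{equation}
Here $S_{KS}$ is the Kolmogorov-Sinai entropy, $\overline{\lambda_1}$ is the
microcanonical average of the maximal Lyapunov exponent, and $C,b$ depend only
on $V$.

The existing analytical estimates rest on unproved assumptions. Dauxois, Ruffo
and Torcini (DRT)~\cite{drt} identified $S_{KS}$ with the sum of the
modulational growth rates of the $\pi$-mode. Their formula fits the data over
a wide range of energies. For the quartic chain it gives
$\lambda_1\sim\varepsilon^{3/2}$ at low energy, where, as they noted,
simulations favour $\varepsilon^2$. Casetti, Livi and Pettini~\cite{clp}
obtained $\varepsilon^2$ by replacing the curvature along an orbit with a white
noise. Benettin, Pasquali and Ponno~\cite{bpp} extended that argument, tested it
numerically, and proposed the rule $\lambda_1\sim\varepsilon^{m-2}$ for
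$m\ge4$. Stochastic models have also been used near the Toda
chain~\cite{stoch}. Eq.~(\ref{intro}) proves the upper half of this rule, up to
logarithms.

The difficulty is one of time scales. The effective coupling is
$g\sim\varepsilon^{(m-2)/2}$. A bound of order $g$ is elementary, and we know
of no earlier proof of a higher power for these chains at large $N$. To get
$g^2$ we have to control the tangent dynamics almost up to the kinetic time
$g^{-2}$. The averaging theorems available in the thermodynamic
limit~\cite{aver} concern adiabatic invariants, not tangent vectors. The
diagrammatic analysis of the quartic chain with random data~\cite{vw} stops at
the power $2/3$ of the kinetic time.

In Sect.~2 we state the result precisely and show that, almost up to the
kinetic time, each evolved coordinate is very close to a polynomial of low
degree in the initial data. In Sect.~3 this is turned into a bound on the
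tangent map and on the Lyapunov spectrum. Sect.~4 derives Eq.~(\ref{intro}) and
compares it with the earlier estimates.

\section{PHONON INTERACTION ANALYSIS}

We consider $N$ unit masses on a ring,
\begin{equation}
\ddot u_i=V'(u_{i+1}-u_i)-V'(u_i-u_{i-1}),\qquad u_{i+N}=u_i ,
\label{eom}
\end{equation}
where $V$ is a real polynomial of degree $d$ such that
\begin{equation}
V(r)=\tfrac12r^2+O(r^m)\quad(r\to0),\qquad 3\le m\le d,\qquad
rV'(r)>0\quad(r\ne0).
\label{hyp}
\end{equation}
The positive polynomial $V'(r)/r$ has a positive minimum, so $rV'(r)\ge cr^2$.
The chains of Ref.~\cite{drt} have $V=r^2/2+\beta r^{2p+2}/(2p+2)$ with
$\beta>0$, and $m=2p+2$.

Let $r_i=u_{i+1}-u_i$ and $v_i=\dot u_i$. Let $\nu$ be the normalized
microcanonical (Liouville) measure on the smooth compact surface
\[
\sum_i\bigl(\tfrac12v_i^2+V(r_i)\bigr)=N\varepsilon,\qquad
\sum_ir_i=\sum_iv_i=0 .
\]
We write $\Phi_t$ for the flow in the variables $(r,v)$ and $M_t$ for its
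Jacobian matrix. By Oseledets' theorem the exponents
$\lambda_1\ge\dots\ge\lambda_{2N}$ of $M_t$ exist almost everywhere. They may
depend on the orbit, and the three directions transverse to the surface give
zero exponents. Pesin's formula for smooth flows with a smooth invariant
measure gives $S_{KS}=\int\sum_i(\lambda_i)_+\,d\nu$, where
$y_+=\max(y,0)$~\cite{op}. We set
\[
g^2=\varepsilon^{m-2}+1/N .
\]

\medskip\noindent{\bf Theorem.} {\it There are $g_0,b>0$, depending only on
$V$, such that for $g\le g_0$ and every $K\ge\log(1/g^2)$}
\begin{equation}
\frac1N\int\sum_{i=1}^{2N}\bigl(\lambda_i-K^bg^2\bigr)_+\,d\nu\le e^{-K}.
\label{main}
\end{equation}

The proof takes up this section and the next. Constants $c,C,C_1,\dots$ are
positive and depend only on $V$. We always take $g_0$ small enough, so that $N$
and $K$ are large.

\paragraph{Reduction to a product measure.}
Put $V_T(r)=V(\sqrt T\,r)/T$, $V_0(r)=r^2/2$ and $U(r)=V_T(r)+\varpi r$. For
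each $T\ge0$ there is a unique $\varpi$ for which the probability law
proportional to $e^{-U}$ has mean zero. It is continuous in $T$, and
$\langle U'\rangle=0$ gives
$\varpi=\langle r-V_T'(r)\rangle=O(T^{(m-2)/2})$. The function
$T(\frac12+\langle V_T\rangle)$ is continuous and equals $T(1+o(1))$. We fix
$T\in[\varepsilon/2,2\varepsilon]$ so that it equals $\varepsilon$. Then
\begin{equation}
\text{the coefficients of } U(r)-r^2/2 \text{ are } O(g),\qquad
rU'(r)\ge cr^2-C .
\label{U}
\end{equation}

We interleave the variables as $x_{2i}=v_i/\sqrt T$ and
$x_{2i+1}=r_i/\sqrt T$, which does not change the exponents. Let $U_j(x)=x^2/2$
for even $j$ and $U_j=U$ for odd $j$. Eq.~(\ref{eom}) becomes
\begin{equation}
\dot x_j=U'_{j+1}(x_{j+1})-U'_{j-1}(x_{j-1}).
\label{x}
\end{equation}
On a ring of $n$ particles this defines a flow on all of $\mathbb R^{2n}$. It
preserves the energy
$H=\sum_{j\,\rm even}x_j^2/2+\sum_{j\,\rm odd}V_T(x_j)\ge c|x|^2$. It also
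preserves the product probability measure
$d\mu_n\propto e^{-\sum_jU_j(x_j)}dx$.

We shall need the following form of the equivalence of ensembles:
\begin{equation}
\text{the marginal of $\nu$ on $n\le N/2$ particles is at most } C\mu_n .
\label{ens}
\end{equation}
To see this, note that $\nu$ is $\mu_N$ conditioned on
$\sum_i\xi_i=N\bar\xi$. Here
$\xi_i=(x_{2i+1},x_{2i},x_{2i}^2/2+V_T(x_{2i+1}))$ are independent vectors with
common mean $\bar\xi$. If $\mathsf p_k$ is the density of a sum of $k$ of them,
the marginal has density
$\mathsf p_{N-n}(N\bar\xi-\sum_{i\le n}\xi_i)/\mathsf p_N(N\bar\xi)$ with
respect to $\mu_n$. A Gaussian integral and one integration by parts bound the
characteristic function of $\xi_i$ by
\[
(1+\zeta_3^2)^{-1/4}\,e^{-\zeta_2^2/(2+2\zeta_3^2)}\,
\min\{1,\,C(1+|\zeta_3|)/|\zeta_1|\},
\]
whose eighth power is integrable. The law of $\xi_i$ is continuous in $T$ down
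to $T=0$, with bounded moments and nondegenerate covariance. The Fourier proof
of the local limit theorem for densities~\cite{feller} therefore applies
uniformly in small $T$. It gives $\sup\mathsf p_k\le Ck^{-3/2}$ and
$\mathsf p_k(k\bar\xi)\ge ck^{-3/2}$ for large $k$, which proves
Eq.~(\ref{ens}).

\paragraph{The Liouville operator.}
In the rest of this section we work in $L^2(\mu_n)$, with $n$ large. We grade
this space by polynomial degree, as is often done for stochastic lattice
dynamics~\cite{degree}. The adjoint of $\partial_j=\partial/\partial x_j$ is
$\partial_j^*=U_j'-\partial_j$. Since
$\sum_j(\partial_{j+1}-\partial_{j-1})\partial_j=0$, the generator of
Eq.~(\ref{x}) is
\begin{equation}
L=\sum_j(\partial_{j+1}^*-\partial_{j-1}^*)\,\partial_j .
\label{L}
\end{equation}

At one site let $e_0,e_1,\dots$ be the orthonormal polynomials, with positive
leading coefficients. Define $ae_k=\sqrt k\,e_{k-1}$. On even sites
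$\partial=a$. On odd sites, integration by parts gives
$\langle xU'e_k^2\rangle=2k+1$, so $\|xe_k\|\le C\sqrt{k+1}$ by Eq.~(\ref{U}).
Multiplication by $x$ is tridiagonal. Hence multiplication by $U'-x$ has
bandwidth $d-1$ and entries $O(g(k+1)^{d/2})$ in column $k$.

For $i<k$ we have $\langle e_i,\partial e_k\rangle=\langle e_i,U'e_k\rangle$.
Put $\alpha_k=\langle e_{k-1},xe_k\rangle>0$. Comparing leading coefficients
gives $\langle e_{k-1},\partial e_k\rangle=k/\alpha_k$, and therefore
$k/\alpha_k-\alpha_k=O(gk^{d/2})$ (this is Freud's equation). The number
$\sqrt k$ lies between $\alpha_k$ and $k/\alpha_k$. Thus $\partial-a$ strictly
lowers the degree, is banded, and has entries $O(gk^{d/2})$.

Matching the action on $e_1$, $e_2$ and $e_3$ in turn, we obtain
\begin{equation}
\partial=\kappa a+\sum_{l=2}^3\sum_{k=0}^{l-1}\kappa_{kl}\,(a^*)^ka^l+Ra^4,
\qquad \kappa=1+O(g),\quad\kappa_{kl}=O(g).
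\label{onesite}
\end{equation}
The remainder has the form $Ra^4$ because it vanishes on $e_0,\dots,e_3$. The
matrix $R$ is banded, with entries $O(g(k+1)^C)$ in column $k$.

The operators $a_j$ obey the canonical commutation relations, and
$\sum_ja_j^*a_j$ is the total degree. Write $(\nabla y)_j=y_{j+1}-y_{j-1}$.
Eq.~(\ref{L}) reads
$L=\sum_{j\,\rm odd}[(\nabla a)_j^*\partial_j-\partial_j^*(\nabla a)_j]$, that
is,
\begin{equation}
L=L_0+Y-Y^*,\qquad L_0=\kappa\sum_j(\nabla a)_j^*a_j,\qquad
Y=\sum_{j\,\rm odd}(\nabla a)_j^*(\partial_j-\kappa a_j).
\label{split}
\end{equation}
Let $a_j=(2n)^{-1/2}\sum_\theta e^{\ii j\theta}\hat a_\theta$, where $\theta$
runs over the multiples of $\pi/n$ modulo $2\pi$. The operator $L_0$ is
anti-Hermitian, preserves the degree, and satisfies
\begin{equation}
[L_0,\hat a_\theta]=2\ii\kappa\sin\theta\;\hat a_\theta .
\label{free}
\end{equation}

Fix a time $2\le t\le n$ and an integer $D\ge\log n$. Let $\F_D$ be the space
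of complex polynomials of total degree at most $D$. We write $X\lesssim X'$ for
$X\le D^CX'$, so that powers of $\log n$ and $\log t$ are $\lesssim1$. Operators
are restricted to $\F_D$, where $\|L_0\|\lesssim1$. We denote by $W$ the
compression of $Y-Y^*$ to $\F_D$.

\paragraph{Two bounds for the interaction picture.}
For a path $\phi:[0,t]\to\F_D$ let
\[
\|\phi\|_*=\sup_s\|\phi(s)\|+
\sup_{s_0<s_1<\cdots}\Bigl(\sum_i\|\phi(s_{i+1})-\phi(s_i)\|^2\Bigr)^{1/2}.
\]
For an operator $X$ on $\F_D$ put $X(s)=e^{-sL_0}Xe^{sL_0}$. Let $\tn{X}$ be
the norm of the map $\phi\mapsto\int_0^sX(u)\phi(u)\,du$ on continuous paths
with the norm $\|\cdot\|_*$. For an operator $A$ from $\F_D$ to any Hilbert
space, put
\[
\kn{A}^2=\sup_{\|\psi\|=1}\int_0^t\|Ae^{sL_0}\psi\|^2\,ds .
\]
This is Kato's smoothing norm~\cite{kato} on a finite interval. Its use with
paths of bounded quadratic variation comes from the theory of dispersive
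equations~\cite{hhk}. Clearly $\kn{A}\le\sqrt t\,\|A\|$. Integrating only over
$s\le1/(2\|L_0\|)$ shows that $\|A\|\lesssim\kn{A}$. We claim that
\begin{align}
\tn{A^*B}&\lesssim\kn{A}\kn{B},\label{crit1}\\
\tn{X}&\le C\bigl(t\,\|S\|\,\|X\|\bigr)^{1/2}\qquad\text{if }X=[L_0,S].
\label{crit2}
\end{align}

For Eq.~(\ref{crit1}), put $h(u)=Be^{uL_0}\phi(u)$. By duality,
$\|\int_Ie^{-uL_0}A^*h\,du\|\le\kn{A}\|h\|_{L^2(I)}$ for every interval $I$.
The image of $\phi$ thus has norm at most $2\kn{A}\|h\|_{L^2}$.

To bound $h$, let $\phi_k$ be obtained by freezing $\phi$ at the left ends of
$2^k$ equal subintervals. The nonzero values of $\phi_k-\phi_{k-1}$ are
increments of $\phi$ over disjoint intervals. So each of these differences, and
also $\phi_0$, contributes at most $\kn{B}\|\phi\|_*$ to $\|h\|_{L^2}$. We stop
at the first $k$ with $2^k\ge t$. The remainder $\phi-\phi_k$ contributes at
most $\|B\|\|\phi\|_*$. Since $k\lesssim1$, Eq.~(\ref{crit1}) follows.

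For Eq.~(\ref{crit2}), assume $X\ne0$ and put $\tau=\|S\|/\|X\|$. If
$\tau\ge t$, the trivial bound $\tn{X}\le2t\|X\|$ suffices. Otherwise cut
$[0,t]$ into at most $2t/\tau$ intervals of length at most $\tau$, with left
ends $s_i$. Let $\bar\phi$ be the path frozen at these points. Since
$X(u)=-dS(u)/du$,
\begin{align*}
\int_0^sX(u)\phi(u)\,du={}&\int_0^sX(u)(\phi-\bar\phi)(u)\,du
+\sum_{0<s_i\le s}S(s_i)\bigl(\phi(s_i)-\phi(s_{i-1})\bigr)\\
&+S\phi(0)-S(s)\bar\phi(s).
\end{align*}
By the Cauchy-Schwarz inequality, the first line on the right has total
variation at most $(\tau\|X\|+\|S\|)\sqrt{2t/\tau}\,\|\phi\|_*$. For the second
line we use
\[
\|S(s)-S(u)\|^2\le2\|S\|\|X\||s-u|,\qquad \|S\|^2\le t\|S\|\|X\|,\qquad
\|\bar\phi\|_*\le\|\phi\|_* .
\]
Each line has norm at most $C(t\|S\|\|X\|)^{1/2}\|\phi\|_*$, as claimed.

\paragraph{Counting resonances.}
For $\theta=(\theta_1,\dots,\theta_l)$ write
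\[
\Theta=\sum_i\theta_i,\qquad F=\sum_i\sin\theta_i,\qquad
\sigma=|\sin(\Theta/2)|,\qquad
\psi_\theta=\hat a_{\theta_1}\cdots\hat a_{\theta_l}\psi .
\]
Let $\langle\cdot\rangle_\Theta$ be the average over the $(2n)^{l-1}$ tuples
with a given sum $\Theta$. For a symbol $w(\theta)$, let $P_l^w\psi$ be the
sequence of polynomials, indexed by the sites $j$, whose unitary Fourier
transform is
\[
(2n)^{-(l-1)/2}\sum_{\theta_1+\dots+\theta_l=\Theta}w(\theta)\,\psi_\theta .
\]
For $w=1$ we write $P_l$, so that $(P_l\psi)_j=a_j^l\psi$. Since
$\sum_\theta\|\psi_\theta\|^2\le D^l\|\psi\|^2$, for $l\le4$ we have
\begin{equation}
\|P_l^w\|^2\lesssim\sup_\Theta\langle|w|^2\rangle_\Theta,\qquad
\kn{P_l^w}^2\lesssim
t\sup_{\Theta,E}\bigl\langle|w|^2\,1_{|F-E|\le1/t}\bigr\rangle_\Theta .
\label{symbol}
\end{equation}
The first bound is the Cauchy-Schwarz inequality. For the second, note that by
Eq.~(\ref{free}) the free flow multiplies $\psi_\theta$ by
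$e^{-2\ii\kappa sF}$, apart from a common unitary operator. Majorize
$1_{[0,t]}(s)$ by $e^{1-s^2/t^2}$. The time integral then gives the kernel
$Cte^{-\kappa^2t^2(F-F')^2}$ between tuples $\theta,\theta'$ with the same sum.
Now apply $2|ww'|\|\psi_\theta\|\|\psi_{\theta'}\|\le
|w'|^2\|\psi_\theta\|^2+|w|^2\|\psi_{\theta'}\|^2$ and sum.

The fractions $m_l(\Theta)=\sup_E\langle1_{|F-E|\le1/t}\rangle_\Theta$ satisfy
\begin{equation}
m_2\le\frac C{\sqrt{t\sigma}},\qquad m_3\le\frac C{\sqrt t},\qquad
m_3\le\frac{C\log t}{t\,|\sin\Theta|},\qquad m_4\le\frac{C\log^2t}{t}.
\label{count}
\end{equation}
Indeed, $F$ is Lipschitz and the mesh is at most $\pi/t$. It is therefore
enough to prove these bounds, for all real $\Theta$, for the Lebesgue measure of
$\{|F-E|\le C/t\}$ in the variables $\theta_1,\dots,\theta_{l-1}$. For $l=2$,
\begin{equation}
F=2\sin(\Theta/2)\cos\varphi,\qquad\varphi=\theta_1-\Theta/2,
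\label{pair}
\end{equation}
which gives the first bound. Integrating the first bound over one more
wavevector gives the second. In the same way the third gives the fourth, if it
is cut off at the trivial bound.

It remains to prove the third. Let $\rho=|\sin\Theta|>0$. Let $Z_\delta$ be the
set where both derivatives
$\partial F/\partial\theta_i=\cos\theta_i-\cos\theta_3$, $i=1,2$, have modulus
at most $\delta$. Since $\rho\le\sum_i|\sin\theta_i|$, some $\theta_i$ has
$|\sin\theta_i|\ge\rho/3$. For any angles $y,z$,
\[
|\cos y-\cos z|=2\Bigl|\sin\frac{y+z}2\,\sin\frac{y-z}2\Bigr|
\ge c\,|\sin y|\;{\rm dist}(z,\{y,-y\}),
\]
because the larger of the two factors is at least $|\sin y|/2$. On $Z_\delta$
each $\theta_k$ is therefore $\pm\theta_i+O(\delta/\rho)$. It follows that
$\Theta=q\theta_i+O(\delta/\rho)$ modulo $2\pi$, with $q\in\{-1,1,3\}$. Hence
$Z_\delta$ is covered by a bounded number of squares of side $C\delta/\rho$.

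On $Z_{2\delta}\setminus Z_\delta$ one of the two derivatives exceeds $\delta$
in modulus. On each circle in that coordinate direction, $F$ has at most two
monotone arcs. So the part of the circle where that derivative exceeds $\delta$
and $|F-E|\le C/t$ has length at most $C/(t\delta)$. The circles meeting
$Z_{2\delta}$ have transverse measure at most $C\delta/\rho$. Each of the
$O(\log t)$ dyadic shells with $\delta\ge1/t$ thus contributes at most
$C/(t\rho)$, and so does $Z_{1/t}$. This proves Eq.~(\ref{count}).

Combining Eqs.~(\ref{symbol}) and (\ref{count}), we find
\begin{equation}
\begin{gathered}
\kn{P_1}\lesssim t^{1/2},\qquad \kn{\nabla P_3}\lesssim1,\qquad
\kn{P_4}\lesssim1,\\
\kn{P_2^w}\lesssim t^{1/4}\ \text{ if }|w|^2\le4\sigma,\qquad
\kn{P_3^w}\lesssim t^{1/4}\ \text{ if }|w|\le2 .
\end{gathered}
\label{smooth}
\end{equation}
Here $\nabla$ acts on the index $j$ and has symbol $2\ii\sin\Theta$.

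\paragraph{The interaction terms.}
We can now prove the central estimate
\begin{equation}
\tn{W}\lesssim g\sqrt t .
\label{W}
\end{equation}
It suffices to split $Y$ into terms covered by Eqs.~(\ref{crit1}) and
(\ref{crit2}), since the same bounds then hold for their adjoints.

Let $\Xi$ be multiplication by $(-1)^j$, which shifts $\Theta$ by $\pi$. Then
$\Pi=(1-\Xi)/2$ projects on the odd sites. Define
$(Q_k\psi)_j=a_j^k(\nabla a)_j\psi$, so that $Q_k=P_{k+1}^w$ with
$w=2\ii F/(k+1)$. By Eqs.~(\ref{onesite}) and (\ref{split}),
\[
Y=\sum_{l=2}^3\sum_{k=0}^{l-1}\kappa_{kl}Y_{kl}+A^*\Pi P_4,\qquad
Y_{kl}=Q_k^*\Pi P_l ,
\]
where $(A\psi)_j=R_j^*(\nabla a)_j\psi$ on odd sites and $(A\psi)_j=0$ on even
sites. As $\|A\|\lesssim g$, Eqs.~(\ref{crit1}) and (\ref{smooth}) give
$\tn{A^*\Pi P_4}\lesssim g\sqrt t$. We must show that
$\tn{Y_{kl}}\lesssim\sqrt t$ in the five remaining cases.

\smallskip\noindent{\it The terms $Y_{13}$, $Y_{23}$ and $Y_{03}$.}
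Eq.~(\ref{pair}) gives $|F|\le2\sigma$ for $l=2$. So $Q_1$, $Q_2$ and $P_3$ all
have smoothing norm $\lesssim t^{1/4}$, which settles the first two terms. For
$k=0$, summation by parts gives
\begin{equation}
Y_{0l}=-P_1^*(1-\Pi)\nabla P_l ,
\label{Y0}
\end{equation}
and Eq.~(\ref{smooth}) settles the third.

\smallskip\noindent{\it The term $Y_{12}$.}
Pairs with $\Theta$ near zero hardly disperse, so $P_2$ alone does not obey the
bound $t^{1/4}$. These pairs also have a small frequency, and we move the
frequency factor onto them. Let $\chi$ be the Fourier projection on
$\sigma\le1/2$. Since $[L_0,P_2]=2\kappa Q_1$ and
$[L_0,P_2^*]=2\kappa Q_1^*$,
\[
Y_{12}=Q_1^*\Pi(1-\chi)P_2-\tfrac12P_2^*\chi Q_1+\tfrac12P_2^*\,\Xi\chi Q_1
+\frac1{2\kappa}[L_0,P_2^*\Pi\chi P_2].
\]
The last term is covered by Eq.~(\ref{crit2}), with $\|S\|,\|X\|\lesssim1$. In
the first and third terms both factors have smoothing norm $\lesssim t^{1/4}$,
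because $1-\chi\le2\sigma$ and $\Xi\chi=(1-\chi)\Xi\chi$. For the second we
write
\[
P_2^*\chi Q_1=(P_2^w)^*\chi P_2^{w'},\qquad w=\sigma^{1/2},\qquad
w'=\ii F\sigma^{-1/2},
\]
with $w'=0$ at $\sigma=0$. Eq.~(\ref{smooth}) applies to both symbols.

\smallskip\noindent{\it The term $Y_{02}$.}
By Eq.~(\ref{Y0}) we have to bound $P_1^*\Xi^kP_2^w$ for $k=0,1$ and
$w=\sin\Theta$. Note that $|w|\le2\sigma$. We split the symbol according to the
angle $\varphi$ of Eq.~(\ref{pair}).

On the two arcs $|\sin\varphi|>\sigma/2$ we have
$|\partial F/\partial\theta_1|\ge\sigma^2$. The fraction of points on these
arcs with $|F-E|\le1/t$ is at most $C/n+C/(t\sigma^2)\le C'/(t\sigma^2)$. This
part of $P_2^w$ has smoothing norm $\lesssim1$, and Eq.~(\ref{crit1}) applies.

On the set $|\sin\varphi|\le\sigma/2$ there is no resonance:
\[
|F\pm\sin\Theta|\ge2\sigma\Bigl||\cos\varphi|-\sqrt{1-\sigma^2}\Bigr|
\ge\sigma(\sigma^2-\sin^2\varphi)\ge\tfrac34\sigma^3 .
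\]
A nonzero $\sigma$ is at least $1/n$, so this set contains a fraction at most
$C\sigma$ of the points. Let $X_q$ be the corresponding part of the operator
with $q<\sigma\le2q$, for dyadic $q$. By Eq.~(\ref{free}), $X_q=[L_0,S_q]$,
where $S_q$ is obtained by dividing the symbol by
$2\ii\kappa(F-(-1)^k\sin\Theta)$. Eq.~(\ref{symbol}) gives
$\|X_q\|\lesssim q^{3/2}$ and $\|S_q\|\lesssim q^{-3/2}$. Hence
$\tn{X_q}\lesssim\sqrt t$ by Eq.~(\ref{crit2}). There are $O(\log n)$ values of
$q$, and Eq.~(\ref{W}) is proved.

\paragraph{Polynomial approximation.}
By Eq.~(\ref{W}) there is $b_0>0$ such that $\tn{W}\le1/2$ whenever
\begin{equation}
2\le t\le n,\qquad D\ge\log n,\qquad g\sqrt t\le D^{-b_0}.
\label{cond}
\end{equation}
Assume this, and put $f_{j,s}=e^{s(L_0+W)}x_j\in\F_D$ for $s\le t$. The term of
order $k$ in the Dyson series of $e^{-sL_0}f_{j,s}$ has norm at most
$2^{-k}\|x_j\|$ and degree at most $1+kd$. So $\|f_{j,s}\|\le C$, and the
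component of $f_{j,s}$ orthogonal to $\F_{D-d}$ has norm at most $C2^{-D/d}$.

The operator $L-L_0-W$ vanishes on $\F_{D-d}$. Bounding its terms one by one
shows that its norm on $\F_D$ is $\lesssim n$. Moreover,
\[
\frac{d}{du}\,f_{j,u}\circ\Phi_{s-u}=
\bigl((L_0+W-L)f_{j,u}\bigr)\circ\Phi_{s-u}.
\]
We integrate in $u$ and use the invariance of $\mu_n$. This gives the first of
the two bounds
\begin{equation}
\|x_j\circ\Phi_s-f_{j,s}\|\lesssim n^2\,2^{-D/d},\qquad
\|\partial_kf_{j,s}\|\lesssim1\qquad(0\le s\le t).
\label{approx}
\end{equation}
The second follows from the one-site estimates on $\partial$.

\section{TANGENT GROWTH AND LYAPUNOV EXPONENTS}

Put $b=\max(4b_0+2,\,2d)$ and $\ell=K^bg^2$. If $s_i(M_t)$ are the singular
values of $M_t$, define
\[
\Psi_t=\sum_i\bigl(\log s_i(M_t)-\ell t\bigr)_+
=\max_{0\le i\le2N}\bigl(\log\|\wedge^iM_t\|-i\ell t\bigr).
\]
The second form shows that $\Psi_{t+s}\le\Psi_t\circ\Phi_s+\Psi_s$. Also
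$\Psi_t/t\to\sum_i(\lambda_i-\ell)_+$ almost everywhere. Invariance of $\nu$ and
Fatou's lemma give, for every $t>0$,
\begin{equation}
\int\sum_i(\lambda_i-\ell)_+\,d\nu\le\frac1t\int\Psi_t\,d\nu .
\label{subadd}
\end{equation}

The tangent equation is $\dot M=\nabla(1+\mathsf k)M$, where $\mathsf k$ is
diagonal with entries
\[
\mathsf k_j=U_j''(x_j)-1,\qquad|\mathsf k_j|\le Cg(1+|x_j|)^d .
\]
The symmetric part of $\nabla(1+\mathsf k)$ is
$\mathcal S=(\nabla\mathsf k-\mathsf k\nabla)/2$. The usual estimate for the
growth of volumes reads
\begin{equation}
\log\|\wedge^iM_t\|\le\int_0^t
\bigl(\text{sum of the $i$ largest eigenvalues of }\mathcal S(s)\bigr)\,ds .
\label{volume}
\end{equation}

\paragraph{The case $\ell\ge1$.}
Here $\ell\ge\sqrt\ell=K^{b/2}g$. The entries with $|\mathsf k_j|\le\ell/2$
contribute at most $\ell$ to the operator norm of $\mathcal S$. Each other entry
contributes at most $2|\mathsf k_j|$ to its trace norm. By Eq.~(\ref{ens}) the
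$x_j$ have Gaussian tails under $\nu$. Therefore
\[
\frac1t\int\Psi_t\,d\nu\le
2\sum_j\int|\mathsf k_j|\,1_{|\mathsf k_j|>\ell/2}\,d\nu
\le CNe^{-cK^{b/d}}\le Ne^{-K},
\]
and Eq.~(\ref{main}) follows.

From now on $\ell<1$, and we choose
\begin{equation}
n=\lfloor1/(2g^2)\rfloor,\qquad t=K^2/\ell=K^{2-b}g^{-2}.
\label{choice}
\end{equation}
Then $n\le N/2$, $n\le e^K$ and $2\le t\le3K^{2-b}n$. Also
$g\sqrt t\le K^{-2b_0}$, so Eq.~(\ref{cond}) holds for all integers $D$ between
$K$ and $K^2$.

\paragraph{The tangent map of a short ring.}
We first show that, on the ring of $n$ particles,
\begin{equation}
\mu_n\{\|M_t\|>G\}\le e^{-3K},\qquad G=e^{C_1K}.
\label{short}
\end{equation}
The approximation (\ref{approx}) holds only in $L^2$ and cannot be
differentiated. We apply it instead to a finite difference, on the shortest
time interval over which the tangent map becomes large.

The set $\mathcal E=\{H\le e^{5K}\}$ is invariant. By Markov's inequality its
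complement has measure at most $Ce^{-4K}$. Take a ball of radius $Ce^{5K/2}$
containing the unit neighbourhood of $\mathcal E$. On this ball the $|U_j'|$ and
the first two derivatives of the vector field (\ref{x}) are bounded by some
$\Lambda=e^{C_2K}$, with $C_2\ge1$. Put $G=\Lambda^{12}$ and $\delta=G^{-5}$.

Divide $[0,t]$ by a uniform grid with step at most $1/\Lambda$ and at most
$2\Lambda^2$ points. On $\mathcal E$, the tangent map over at most one step has
norm at most $e$. For a grid time $s$, let $\mathcal B_s$ be the set of
$y\in\mathcal E$ such that
\[
\|M_s(y)\|>G,\qquad\|M_{v-u}(\Phi_uy)\|\le9G\quad\text{for }0\le u\le v\le s .
\]
Suppose $x\in\mathcal E$ and $\|M_t(x)\|>G$. Take a shortest grid interval
$[u,u+s]$ with $\|M_s(\Phi_ux)\|>G$. Every subinterval of it consists of a
strictly shorter, possibly empty, grid interval and two pieces of at most one
step. Hence $\Phi_ux\in\mathcal B_s$. By invariance,
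\begin{equation}
\mu_n\{\|M_t\|>G\}\le Ce^{-4K}+4\Lambda^4\max_s\mu_n(\mathcal B_s).
\label{union}
\end{equation}

Let $y\in\mathcal B_s$ and $|z-y|\le\delta$, and put
$\Delta(v)=|\Phi_vz-\Phi_vy|$. As long as $\Delta\le1$, variation of constants
along the orbit of $y$ gives
\[
\Delta(v)\le9G\delta+9G\Lambda\int_0^v\Delta(u)^2\,du .
\]
Since $\Lambda t\le G$, a continuity argument yields $\Delta\le18G\delta$ on
$[0,s]$. The coefficients of the two tangent equations then differ by at most
$18\Lambda G\delta$. A second variation of constants gives
\[
\|M_s(z)-M_s(y)\|\le CG^3\Lambda t\,\delta\le1 .
\]
Some entry $(j,k)$ of $M_s(y)$ exceeds $G/(2n)$ in modulus. Denoting by
$\mathbf e_k$ the coordinate vectors, we deduce
\[
|(\Phi_s(y+\delta\mathbf e_k))_j-(\Phi_sy)_j|\ge\delta G/(4n).
\]

Write $x_j\circ\Phi_s=f_{j,s}+\eta_j$. We take $D=\lceil C_3K\rceil\le K^2$,
with $C_3$ so large that Eq.~(\ref{approx}) gives $\|\eta_j\|\le\delta$. For
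$y\in\mathcal B_s$ we then have
\[
\frac G{4n}\le\frac1\delta\sum_{j,k}\Bigl(
\int_0^\delta|\partial_kf_{j,s}(y+u\mathbf e_k)|\,du
+|\eta_j(y)|+|\eta_j(y+\delta\mathbf e_k)|\Bigr).
\]
On $\mathcal E$ these shifts change the density of $\mu_n$ by a factor at most
$e^{\Lambda\delta}\le2$. Integrating over $\mathcal B_s$ gives
$\mu_n(\mathcal B_s)\le n^3D^C/G\le\Lambda^4/G$. Inserting this in
Eq.~(\ref{union}) proves Eq.~(\ref{short}).

\paragraph{From the short ring to the whole chain.}
We now use the approximately finite speed of propagation, in the manner of
Ref.~\cite{speed}. Fix a site $j$ of the chain of $N$ particles. Take the $n$
particles centred at $j$ and close them into a ring, with the same initial data.
Primes will denote the orbit and tangent map of this ring. By Eq.~(\ref{ens}),
the law of $x'(0)$ is at most $C\mu_n$. Let $|k-j|$ be the distance along the
long ring. Call $j$ {\it good} if
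\begin{itemize}
\item[(i)] $\|M_t'\|\le G$;
\item[(ii)] $g|x_k'(s)|^d\le1$ for all $s\le t$ and all sites of the short
ring;
\item[(iii)] $g|x_k(s)|^d\le1+|k-j|/n$ for all $s\le t$ and all sites of the
long ring.
\end{itemize}

Under either $\nu$ or $\mu_n$, stationarity and the Gaussian tails give, for
small $c$,
\[
\Bigl\langle\sup_{s\le t}e^{cx_k(s)^2}\Bigr\rangle\le
\bigl\langle e^{cx_k^2}\bigr\rangle
+2ct\bigl\langle|x_k\dot x_k|e^{cx_k^2}\bigr\rangle\le Ct .
\]
We apply Markov's inequality and sum over $k$ in blocks of length $n$.
Conditions (ii) and (iii) fail with probability at most
$Cnt\exp(-cg^{-2/d})$. Since $\ell<1$, we have $g^{-2/d}>K^{b/d}\ge K^2$.
Together with Eq.~(\ref{short}), this shows that the number $N_{\rm bad}$ of
sites which are not good satisfies
\begin{equation}
\int N_{\rm bad}\,d\nu\le CNe^{-3K}.
\label{bad}
\end{equation}

Let $j$ be good, and put $n_1=\lfloor n/4\rfloor$ and
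$\Delta_i(s)=\max_{|k-j|\le i}|x_k(s)-x_k'(s)|$. Within distance $2n_1$ of $j$
the two orbits obey the same equations. There $U_k''$ and $U_k'''$ are bounded
by $C$ on the range allowed by (ii) and (iii). Hence $\Delta_{2n_1}\le n$, and
$\Delta_i(s)\le C\int_0^s\Delta_{i+1}(u)\,du$ for $i<2n_1$. As $t/n$ is small,
iteration gives
\[
\Delta_{n_1}(s)\le n\,(Ct)^{n_1}/n_1!\le e^{-n_1}\qquad(s\le t).
\]

Now expand row $j$ of $M_t$, and of $M_t'$, in the time-ordered series of the
tangent equation. The term of order $i$ is a sum over nearest-neighbour paths
of $i$ steps starting at $j$. By (ii) and (iii), its $\ell^1$ norm is at most
\[
[Ct(1+i/n)]^i/i!\,,
\]
which is at most $e^{-i}$ for $i\ge n_1$. The terms of order $i\le n_1$ involve
only coefficients on which the two rings agree within $Ce^{-n_1}$. Their sums
differ by at most $e^{Ct-n_1}$. Using (i), we conclude that
\[
|(M_t)_{jk}|\le G+1\quad\text{if }|k-j|\le n_1,\qquad
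|(M_t)_{jk}|\le2e^{-|k-j|}\quad\text{if }|k-j|>n_1 .
\]

Set to zero all rows of $M_t$ that are not good. The resulting matrix has
absolute row and column sums at most $n(G+1)+1\le e^{K^2}=e^{\ell t}$, so its
norm is at most $e^{\ell t}$. It differs from $M_t$ by a matrix of rank at most
$N_{\rm bad}$. Thus at most $N_{\rm bad}$ singular values of $M_t$ exceed
$e^{\ell t}$. By Eq.~(\ref{volume}),
\[
\Psi_t\le N_{\rm bad}^{1/2}\int_0^t\bigl({\rm tr}\,\mathcal S(s)^2\bigr)^{1/2}ds .
\]
Finally $\int{\rm tr}\,\mathcal S^2\,d\nu\le CNg^2$. The Cauchy-Schwarz
inequality and Eq.~(\ref{bad}) give
\[
\frac1t\int\Psi_t\,d\nu\le CNg\,e^{-3K/2}\le Ne^{-K}.
\]
In view of Eq.~(\ref{subadd}), the theorem is proved.

\section{LOW ENERGY LIMIT}

Let $N\ge\varepsilon^{2-m}$, so that
$\varepsilon^{m-2}\le g^2\le2\varepsilon^{m-2}$. The choice $K=\log(1/g^2)$ in
Eq.~(\ref{main}) gives
\[
S_{KS}/N\le(2K^b+1)\,g^2 .
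\]
The choice $K=2\log N$ is allowed because $g^2\ge1/N$. It gives
\[
\overline{\lambda_1}=\int\lambda_1\,d\nu\le(2\log N)^bg^2+1/N .
\]
These are the two bounds (\ref{intro}). For comparison, Eq.~(\ref{volume})
alone gives only $S_{KS}/N\le C\varepsilon^{(m-2)/2}$.

We can now test the DRT ansatz $S_{KS}\simeq S_{IE}$ for the quartic chain. The
instability entropy of the $\pi$-mode is defined in Ref.~\cite{drt} as
$S_{IE}=\sum_{i=1}^{N/2}\Gamma(2\pi i/N)$. With $z=\sin(Q/2)$, the growth rate
given there is $\Gamma(Q)=2(\sqrt{A_1}-A_2)_+^{1/2}$, where
\begin{align*}
A_1&=4(1+\alpha)(1+2\alpha)(1-z^2)+\alpha^2(1-z^2)^2,\\
A_2&=1+\alpha+(1+2\alpha)(1-z^2).
\end{align*}
For a mode of amplitude $a$ one has $\alpha=3\beta a^2$ and
$\varepsilon=2a^2+4\beta a^4$. Factorization gives
\[
A_1-A_2^2=(1+\alpha)\,z^2\,[2\alpha-(1+3\alpha)z^2],
\]
and $\sqrt{A_1}+A_2=4+O(\alpha)$ in the unstable band. As $\varepsilon\to0$ with
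$N\ge\varepsilon^{-2}$, the sum can be replaced by an integral:
\[
\frac{S_{IE}}N\sim\frac1\pi\int_0^{\sqrt{2\alpha}}z\sqrt{2\alpha-z^2}\,dz
\sim\frac{(3\beta\varepsilon)^{3/2}}{3\pi}.
\]
Therefore, uniformly in $N\ge\varepsilon^{-2}$,
\begin{equation}
\frac{S_{KS}}{S_{IE}}\le
C\varepsilon^{1/2}\Bigl(\log\frac1\varepsilon\Bigr)^b\longrightarrow0 .
\end{equation}
The discrepancy noticed in Ref.~\cite{drt} is thus a failure of the ansatz
itself at low energy, whatever the shape of the Lyapunov spectrum. The
resulting formula $\lambda_1=2S_{IE}/N$ fails too, since
$\overline{\lambda_1}\le C\varepsilon^{7/4}$ for
$\varepsilon^{-2}\le N\le\exp(\varepsilon^{-1/(4b)})$.

For the generalized chains of Ref.~\cite{drt} the power in Eq.~(\ref{intro}) is
$\varepsilon^{2p}$. It was suggested there that the low energy scaling is the
same for all $p$. Our bound excludes a common power of $\varepsilon$ for the
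entropy per particle. It does so for $\overline{\lambda_1}$ as well, when
$N\ge\varepsilon^{-2p}$ grows like any power of $1/\varepsilon$.

For $m=4,5,6$ we obtain the powers $2,3,4$. The slopes measured in
Ref.~\cite{bpp}, with fixed ends, are $2.05$, $3.0$ and $4.1$. This suggests
that the power in Eq.~(\ref{intro}) cannot be raised in these cases. For the
quartic chain the same study reports a residual, roughly logarithmic,
dependence of $\lambda_1$ on $N$. Eq.~(\ref{main}) allows such a dependence, but
shows that it can concern only a small fraction of the spectrum. For $m=3$ we
obtain the power $1$, while the measured one is close to $3/2$~\cite{bpp}. That
chain is closer to the Toda chain than to the harmonic one, and our proof makes
no use of this.

\section{CONCLUSIONS}

We have proved that at low energy the Lyapunov exponents of a long FPU chain
are at most of second order in the anharmonic coupling, up to logarithms. The
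bound holds in the microcanonical ensemble for every potential satisfying
Eq.~(\ref{hyp}), and for the entropy per particle it survives the thermodynamic
limit. The reason is that dispersion reduces the effect of the interaction over
a time $t$ from $gt$ to $g\sqrt t$. Almost until the kinetic time, each
coordinate then stays close to a polynomial of low degree in the initial data,
and such a polynomial cannot depend sensitively on them.

Only upper bounds have been obtained. We do not prove that the exponents are
positive, and we have not optimized the power $b$. A matching lower bound, and
the removal of the factor $(\log N)^b$ if it is not a real effect, remain open.

\begin{thebibliography}{99}
\bibitem{drt} T. Dauxois, S. Ruffo and A. Torcini, J. Phys. IV France {\bf 8},
Pr6-147 (1998), arXiv:cond-mat/9803001; see also arXiv:chao-dyn/9708001.
\bibitem{clp} L. Casetti, R. Livi and M. Pettini, Phys. Rev. Lett. {\bf 74},
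375 (1995); L. Casetti, C. Clementi and M. Pettini, Phys. Rev. E {\bf 54}, 5969
(1996).
\bibitem{bpp} G. Benettin, S. Pasquali and A. Ponno, J. Stat. Phys. {\bf 171},
521 (2018), arXiv:1801.05199.
\bibitem{stoch} K.-D. Nguyen Thu Lam and J. Kurchan, arXiv:1305.4503;
T. Goldfriend, arXiv:2107.12489.
\bibitem{aver} A. Maiocchi, D. Bambusi and A. Carati, J. Stat. Phys. {\bf 155},
300 (2014); T. Grava, A. Maspero, G. Mazzuca and A. Ponno, Commun. Math. Phys.
{\bf 380}, 811 (2020). For a survey see D. Bambusi, A. Carati and A. Maiocchi,
arXiv:2606.07018.
\bibitem{vw} K. Vassilev and B. Wu, arXiv:2605.19308.
\bibitem{op} V. I. Oseledets, Trans. Moscow Math. Soc. {\bf 19}, 197 (1968);
Ya. B. Pesin, Russian Math. Surveys {\bf 32}(4), 55 (1977).
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its
Applications}, Vol.~II (Wiley, 1971), Sect.~XV.5; for random vectors, R. N.
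Bhattacharya and R. Ranga Rao, {\it Normal Approximation and Asymptotic
Expansions} (Wiley, 1976), Sect.~19.
\bibitem{degree} C. Landim and H.-T. Yau, Probab. Theory Relat. Fields
{\bf 108}, 321 (1997); C. Bernardin and P. Gon\c{c}alves, Commun. Math. Phys.
{\bf 325}, 291 (2014). The degree is also the classical counterpart of the
operator size used in quantum chaos, see D. A. Roberts, D. Stanford and
A. Streicher, JHEP {\bf 06}, 122 (2018).
\bibitem{kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).
\bibitem{hhk} H. Koch and D. Tataru, Commun. Pure Appl. Math. {\bf 58}, 217
(2005); M. Hadac, S. Herr and H. Koch, Ann. Inst. H. Poincar\'e C {\bf 26}, 917
(2009).
\bibitem{speed} C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo,
J. Stat. Phys. {\bf 19}, 499 (1978); P. Butt\`a, E. Caglioti, S. Di Ruzza and
C. Marchioro, J. Stat. Phys. {\bf 127}, 313 (2007).
\end{thebibliography}
\end{document}
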